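\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\tr}{^{\top}}
\newcommand{\Hb}{\mathrm{H}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Swap It or Shrink It:\\Deterministic Subcubic Verification of Associativity if $\omega=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the $n\times n$ table of a binary operation, how quickly can we decide whether it is associative? Rajagopalan and Schulman (FOCS 1996) gave a randomized $O(n^2)$-time algorithm. Deterministic $O(n^2)$-time algorithms are known for verifying groups, fields and rings. For an arbitrary operation, no deterministic $O(n^{3-\eps})$-time algorithm was known, even assuming that the matrix multiplication exponent $\omega$ equals $2$.

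We give such an algorithm under that assumption. A weaker assumption suffices: that for \emph{some} constant $t$, an $m\times m$ matrix and an $m\times m^t$ matrix can be multiplied with $m^{t+1+o(1)}$ operations. Under the same assumption we beat exhaustive search, deterministically and by a polynomial factor, for every identity whose sides can be evaluated in place. This covers distributivity, all identities in the two easier regimes of the trichotomy of Dudek et al.\ (STOC 2026), and their leading example of a 4-AP-hard identity. Consequently, a cubic lower bound for any of these problems would prove $\omega>2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n$ elements, with one or more binary operations given by their Cayley tables. Deciding whether the tables describe a semigroup, a ring or a semiring comes down to checking identities such as
\[
(ab)c=a(bc)\qquad\text{and}\qquad a(b+c)=ab+ac.
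\]
Trying all triples takes $O(n^3)$ time.

Randomized algorithms do much better. Rajagopalan and Schulman~\cite{RS00} test associativity in $O(n^2)$ time, and Dudek, Fischer, Gokaj, Jin, K\"unnemann, Mao, and Redzic~\cite{DFG26} test distributivity in $O(n^\omega)$ time. Deterministic $O(n^2)$-time algorithms have been found for groups~\cite{EGKK24}, for fields~\cite{DFG26}, and most recently, by Ding~\cite{Din26}, for rings. All three structures contain a group, and a group has a generating set of logarithmic size. A semigroup may need $n$ generators, so the basic case has remained open:
\begin{center}
Can associativity be verified deterministically in truly subcubic time?
\end{center}
To our knowledge, a positive answer was not known to follow even from $\omega=2$.

We show that it does. Let $\omega(1,1,t)$ be the exponent of multiplying an $m\times m$ matrix by an $m\times m^t$ matrix over $\Q$. The output has $m^{t+1}$ entries, so the \emph{excess}
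\[
\mu(t):=\omega(1,1,t)-(t+1)
\]
is nonnegative. It is nonincreasing in $t$, it satisfies $\mu(1)=\omega-2$, and it tends to $0$ as $t\to\infty$~\cite{LR83}. We need it to reach $0$.

\begin{theorem}[Main theorem]\label{thm:intro-main}
For every $t\ge1$ there are a constant $\eps>0$ and a deterministic algorithm that decides whether an $n\times n$ table is associative in time $O(n^{3-\eps+\mu(t)})$. In particular, if $\omega=2$, or more generally if $\mu(t)=0$ for some $t$, then associativity can be verified deterministically in truly subcubic time.
\end{theorem}

The algorithm uses very little about the associative law. Call an identity in $k\ge3$ variables \emph{in-place} if each side can be evaluated in $k$ registers, which initially hold the variables, by steps that each leave some register unread and unchanged (Definition~\ref{def:inplace}). For example, $ab+ac$ is evaluated by $b\gets ab$, then $c\gets ac$, then $b\gets b+c$.

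\begin{theorem}[In-place identities; informal]\label{thm:intro-general}
If $\mu(t)=0$ for some $t$, then every in-place identity in $k\ge3$ variables can be verified deterministically in time $O(n^{k-\eps})$, for some $\eps>0$ that depends on the identity.
\end{theorem}

Dudek et al.~\cite{DFG26} sort the three-variable identities in which neither side is a subterm of the other into three regimes: randomized time $O(n^2)$, randomized time $O(n^\omega)$, and cubic time under their 4-AP Hypothesis. Every identity in the first two regimes is in-place. So is their leading example of a 4-AP-hard identity,
\begin{equation}\label{eq:third}
\bigl((a\odot b)\oplus(a\odot c)\bigr)\oplus b=0,
\end{equation}
for which we know of no earlier truly subcubic algorithm, even a randomized one that assumes $\omega=2$. The contrapositive of our theorem is an unconditional barrier.

\begin{corollary}\label{cor:barrier}
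Suppose that associativity, distributivity or \eqref{eq:third} cannot be verified deterministically in time $O(n^{3-\eps})$ for any $\eps>0$. Then $\omega(1,1,t)>t+1$ for every $t\ge1$. In particular, $\omega>2$.
\end{corollary}

\paragraph{What We Do Not Prove.}
We fall short of an unconditional subcubic algorithm. The constant $\eps$ in Theorem~\ref{thm:intro-main} is tiny and shrinks as $t$ grows. The upper bounds on $\mu(t)$ known to us, including the one given by $\omega\le9/4$~\cite{Ope26}, are far too weak to give $\mu(t)<\eps$. We also do not treat identities that are not in-place.

\paragraph{Related Work.}
Alman and Vassilevska Williams~\cite{AV26} recently refuted the 3SUM and APSP hypotheses. Fischer~\cite{Fis26}, Alman, Li, Pant, Pratt, and Williams~\cite{ALP26}, and Chan, Itakura, Ma, and Yu~\cite{CIMY26} then found hypercliques faster than by exhaustive search, which also refutes the 4-AP Hypothesis. This removes the evidence for the third regime, but the reductions of~\cite{DFG26} point the wrong way to yield algorithms for it. The hyperclique results concern products of tables indexed by the variables themselves. In $(ab)c$, one index is the result of an arbitrary lookup, and this is the difficulty we address.

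Two of our ingredients have clear precedents. Lemma~\ref{lem:swap} combines the coordinate swaps that Alon, Moitra, and Sudakov~\cite{AMS12} use to build induced matchings with the interpolation on middle layers that Alman and Williams~\cite{AW17} use to show that Hadamard matrices are not rigid. Lemma~\ref{lem:routing} is the routing of Bene\v{s}~\cite{Ben65}, as extended to arbitrary maps by Burckel, Gioan, and Thom\'e~\cite{BGT14}; we include a proof to record its running time.

\section{Technical Overview}

\begin{center}
\textbf{TL;DR:} \emph{The identity operator is a short sum of near-complete swaps\\ plus an operator of low rank, and each of the two parts saves time.}
\end{center}

Label the elements of $S$ by integers. The table is associative exactly when
\[
\sum_{a,b,c}\bigl((ab)c-a(bc)\bigr)^2=0,
\]
and we compute this sum exactly. View the two sides as vectors with $N=n^3$ coordinates. Each is obtained from a small table by a few \emph{gates}, that is, substitutions such as $a\gets ab$. Each gate has a \emph{window}: a set of index bits that it ignores. The inner products we need therefore have the form
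\[
z\tr\,\Pi\,M\,\Pi\tr z,
\]
where $z$ is short, $\Pi\tr$ expands it to length $N$, and $M$ is a product of gates and transposed gates. Our task is to evaluate this without ever writing down a vector of length $N$.

\paragraph{Idea 1 (for aligning the windows): Swap It or Shrink It.}
Take two disjoint sets of index bits of the same size. We show that the identity operator equals $Y+X$, where $Y$ is a combination of few permutations, each exchanging almost all bits of the two sets, and $X$ has polynomially small relative rank. We insert $Y+X$ between two consecutive gates, with their windows as the two sets.

In a term of $Y$, the window of one gate has been moved onto the window of the other. In the term $X$, the vector passed between the two gates is short, so the product splits into two shorter products, each with short input and output. Induction leaves only the case in which all gates share a window.

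\paragraph{Idea 2 (for arbitrary lookups): One Digit at a Time.}
Suppose that a gate changes only a small block of bits, which we call a digit. Between two short vectors it acts as a family of small matrices, each applied to many columns indexed by the window. If $\mu(t)=0$, these products cost essentially their output size, which is polynomially below $N$.

A general gate is a composition of a constant number of one-digit gates. We peel them off one by one, each time inserting $Y+X$ again. The term $X$ isolates one such gate between two short vectors. A term of $Y$ moves the bits involved in the final shortening into the window. The remaining gates ignore those bits, so we can shorten the vector \emph{before} applying them, and after that their arbitrary lookups are cheap.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model and conventions.}
We use the word RAM with $O(\log n)$-bit words, and $\Ot$ hides polylogarithmic factors. All numbers that arise are rationals with polylogarithmically many bits. Indeed, our recursion has constant depth, and denominators come only from powers of $2$, from interpolation at $O(\log n)$ consecutive integers, and from fixed bilinear algorithms for matrix multiplication. We therefore count arithmetic operations, and absorb polylogarithmic factors into $\eps$. We write $\Hb$ for the binary entropy function.

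Until Section~\ref{sec:verify}, fix integers $k\ge3$, $t\ge3$ and $T\ge1$, and put $\mu=\mu(t)$. Let $\ell$ be sufficiently large, and set
\[
n=2^\ell,\qquad L=k\ell,\qquad N=2^L,\qquad b=\Bigl\lfloor\frac{\ell}{30tT}\Bigr\rfloor,\qquad \beta=\frac1{60ktT}.
\]
Then $b\ge\beta L$. Unless stated otherwise, a vector is a function $\{0,1\}^L\to\Q$. The elements of $[L]$ are called \emph{bits}.

\begin{definition}[Gate]
A \emph{gate} with \emph{window} $W\subseteq[L]$ is a map $\varphi:\{0,1\}^L\to\{0,1\}^L$ that leaves the bits in $W$ unchanged and whose other output bits do not depend on them. An assignment to $[L]\setminus W$ is a \emph{row}, and we store $\varphi$ as a map on rows. The gate acts on vectors by $(P_\varphi v)(x)=v(\varphi(x))$. It is a \emph{stage} if it changes only the bits in some set $D\subseteq[L]\setminus W$ with $|D|\le b$.
\end{definition}

A subset of a window is again a window. The windows used to store gates will have at least $\ell/2$ bits, so a stored gate has at most $N/\sqrt n$ entries.

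\begin{definition}[Chain]
A \emph{chain} of length $j\ge1$ is a product of gates of the form
\[
M=P_{\varphi_1}\tr\cdots P_{\varphi_i}\tr\,P_{\varphi_{i+1}}\cdots P_{\varphi_j},\qquad 0\le i\le j.
\]
It is \emph{aligned} if its gates have a common window of at least $\ell/2$ bits.
\end{definition}

Any run of consecutive factors of a chain is a chain. Since $P_\varphi P_\psi=P_{\psi\circ\varphi}$, a chain with common window $W$ equals $P_\alpha\tr P_\gamma$ for two gates $\alpha,\gamma$ with window $W$. Writing $v[y]$ for the part of $v$ in row $y$, this says that
\begin{equation}\label{eq:span}
(Mv)[y]=\sum_{e:\ \alpha(e)=y}v[\gamma(e)],
\end{equation}
where $e$ ranges over the rows.

\begin{definition}[Compressor]
A \emph{compressor} $\Pi$ of \emph{strength} $\delta>0$ is given by a \emph{block} $B\subseteq[L]$ with $|B|\le2b$ and a matrix with $2^{|B|}$ columns and at most $2^{|B|}N^{-\delta}$ rows. It applies this matrix to the bits in $B$ and the identity to all other bits, so its output has length at most $N^{1-\delta}$.
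\end{definition}

We may assume that the matrix has at least one row, since otherwise the problem below is trivial.

\begin{definition}[Cheap class]
The \emph{sandwich problem} is to compute $\Pi M\Pi'^{\top}z$, given a chain $M$, compressors $\Pi$ and $\Pi'$, and a vector $z$ indexed by the output coordinates of $\Pi'$. A class of chains is \emph{cheap} if for every $\delta>0$ there is an $\eps>0$ such that the sandwich problem, for chains in the class and compressors of strength $\delta$, can be solved deterministically in time $O(N^{1-\eps}n^\mu)$.
\end{definition}

Fast matrix multiplication enters only through the next lemma.

\begin{lemma}[Long products]\label{lem:long}
Let $\eta>0$ be a constant. Let $W,C\subseteq[L]$ satisfy $|W|\ge\ell/2$ and $|C|\le7b$, and put $h=2^{|C|}$ and $K=2^{|W\setminus C|}$. Then $K\ge h^3$, and for every integer $1\le h'\le h$, an $h'\times h'$ matrix can be multiplied by an $h'\times K$ matrix in time $O(Kh'\,n^\mu N^\eta)$.
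\end{lemma}

\begin{proof}
We have $\ell/2-7b\ge15tb-7b\ge7tb$, so $K\ge h^t\ge h^3$. Split the $K$ columns into at most $2K/h'^t$ groups of at most $h'^t$ columns. Each group costs $O(h'^{\,t+1+\mu+\eta})$, and $h'\le n\le N$.
\end{proof}

\begin{lemma}[Routing]\label{lem:routing}
A gate with window $W$ is a composition of at most $5\lceil L/b\rceil$ stages with window $W$. They can be computed in time $\Ot(N/2^{|W|})$.
\end{lemma}

\begin{proof}
Split the bits outside $W$ into $r\le\lceil L/b\rceil$ digits of at most $b$ bits each, and identify rows with integers.

First let $\pi$ be a permutation of the rows. We realize it with $2r-1$ stages. This is trivial for $r=1$. For $r>1$, write $x^-$ for $x$ without its first digit, and form the bipartite multigraph with an edge from $x^-$ to $\pi(x)^-$ for every row $x$. It is regular of degree $q$, the number of values of the first digit. As $q$ is a power of $2$, repeated splitting along Euler tours gives a proper edge coloring with $q$ colors in near-linear time. One stage replaces the first digit of $x$ by the color of its edge. Each color class defines a permutation of the remaining digits. We realize these recursively and simultaneously, with the first digit selecting the permutation. The color and $\pi(x)^-$ together determine $x$, so a last stage can write the first digit of $\pi(x)$.

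Next let $\psi$ be a map on rows with $\psi(x+1)-\psi(x)\in\{0,1\}$ for all $x$. Overwrite the digits of $x$ by those of $\psi(x)$, starting from the least significant one. Suppose that the lowest $p$ bits have been overwritten. If $x$ and $x'$ now have the same state, then $|x-x'|<2^p$, so $|\psi(x)-\psi(x')|<2^p$. Since also $\psi(x)\equiv\psi(x')\pmod{2^p}$, we get $\psi(x)=\psi(x')$. Thus the state determines the next digit to be written, and $r$ stages suffice. On states that do not occur, we let a stage act as the identity.

Finally, any map $\varphi$ equals $\pi_2\circ\psi\circ\pi_1$. Here $\pi_1$ sorts the rows by their value under $\varphi$, the map $\psi$ sends a position to the rank of its value among the distinct values, and $\pi_2$ is a permutation that sends each rank to its value.
\end{proof}

\section{Swapping or Shrinking}\label{sec:swap}

In this section we prove the decomposition behind both ideas. Suppose that some bits have been grouped into disjoint pairs. For a set $A$ of these pairs, let $\sigma_A$ be the operator that exchanges the two bits of every pair in $A$.

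\begin{lemma}[Swap or shrink]\label{lem:swap}
Let $0<\kappa\le1/2$ be a rational constant and put $\delta_\kappa=\beta\kappa^2/4$. Given $Jb$ disjoint pairs of bits, for an integer $J\ge0$, we can write
\begin{equation}\label{eq:swap}
I=\sum_{A\in\cA}\lambda_A\sigma_A+\sum_{j=1}^J\Pi_j\tr\Lambda_j\Pi_j,
\end{equation}
with the following properties.
\begin{enumerate}
\item $|\cA|\le N^{\Hb(\kappa)}$, and every $A\in\cA$ omits at most $\kappa Jb$ of the pairs.
\item Every $\Pi_j$ is a compressor of strength $\delta_\kappa$.
\item Every $\Lambda_j$ can be applied to a vector in time $\Ot(N^{1-\delta_\kappa})$.
\end{enumerate}
The decomposition can be computed in time $\Ot(n+N^{\Hb(\kappa)})$.
\end{lemma}

\begin{proof}
Split the pairs into $J$ groups of $b$ pairs. First consider one group, and let $\sigma_1,\dots,\sigma_b$ be its swaps. A single swap acts on $\Q^{\{0,1\}^2}$, where it has the orthogonal eigenbasis
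\[
e_{00},\qquad e_{11},\qquad e_{01}+e_{10},\qquad e_{01}-e_{10},
\]
with eigenvalues $1,1,1,-1$. Tensor products of these vectors form an orthogonal basis for the $2b$ bits of the group. The \emph{weight} of a basis vector is its number of factors $e_{01}-e_{10}$. On a basis vector of weight $w$, the operator $\Theta=\sum_i(I-\sigma_i)/2$ has eigenvalue $w$, and the full swap $\sigma_1\cdots\sigma_b$ has eigenvalue $(-1)^w$.

Call an integer $w$ \emph{central} if $|w-b/4|\le\kappa b/2$. There are at most $\kappa b+1$ central integers, so some polynomial $p$ of degree at most $\kappa b$ satisfies $p(w)=(-1)^w$ at all of them. Define
\[
Y=\sigma_1\cdots\sigma_b\;p(\Theta),\qquad X=I-Y.
\]
The $\sigma_i$ are commuting involutions. Hence $p(\Theta)$ is a combination of products of at most $\kappa b$ of them, and $Y$ is a combination of operators $\sigma_A$ in which $A$ omits at most $\kappa b$ pairs. There are at most $2^{\Hb(\kappa)b}$ such sets $A$.

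The operator $X$ is diagonal in our basis and vanishes on the vectors of central weight. Therefore $X=\Pi\tr\Delta\Pi$, where the rows of $\Pi$ are the basis vectors of noncentral weight and $\Delta$ is diagonal. The weight of a uniformly random basis vector is binomial with parameters $b$ and $1/4$. By Hoeffding's inequality, the fraction of basis vectors of noncentral weight is at most $2e^{-\kappa^2b/2}$, which is at most $N^{-\delta_\kappa}$ for large $\ell$. So $\Pi$ is a compressor of strength $\delta_\kappa$.

Now let $Y_j$ and $X_j=\Pi_j\tr\Delta_j\Pi_j$ be these operators for group $j$. Telescoping gives
\[
I=Y_1\cdots Y_J+\sum_{j=1}^JY_1\cdots Y_{j-1}X_j.
\]
Expanding $Y_1\cdots Y_J$ gives the first sum in \eqref{eq:swap}, and property~1 follows from $Jb\le L$. The operators $Y_1,\dots,Y_{j-1}$ act on bits outside the block of $\Pi_j$, so they can be applied to the compressed vector. We take $\Lambda_j=Y_1\cdots Y_{j-1}\Delta_j$, acting on that vector. By Horner's rule, applying one $Y_i$ takes $O(b^2)$ passes over it, which proves property~3. Finally, the matrices for one group have at most $2^{4b}\le n$ entries, and each $\lambda_A$ is a product of $J$ coefficients from single groups.
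\end{proof}

\section{Evaluating Aligned Chains}\label{sec:aligned}

In this section we show that aligned chains of bounded length are cheap. Throughout, $W$ is a common window of exactly $\lceil\ell/2\rceil$ bits. The compressors $\Pi$ and $\Pi'$ have blocks $B$ and $B'$ and strength $\delta$, and we put $s=N^\delta$. We begin with the two kinds of terms that the algorithm evaluates directly.

\begin{lemma}[One stage]\label{lem:stage}
Let $G$ be $P_\varphi$ or $P_\varphi\tr$ for a stage $\varphi$ with window $W$. For every constant $\eta>0$, the vector $\Pi G\Pi'^{\top}z$ can be computed in time $O(N^{1-\delta+\eta}n^\mu)$.
\end{lemma}

\begin{proof}
Let $D$ be the set of bits that $\varphi$ may change. Put $C=B\cup B'\cup D$, $h=2^{|C|}$ and $K=2^{|W\setminus C|}$. None of the three operators changes a bit outside $C$, and none reads a bit in $W\setminus C$.

Fix one of the $N/(hK)$ assignments to the bits outside $C\cup W$. The corresponding part of $z$ is a matrix with at most $h/s$ rows and with $K$ columns, indexed by the assignments to $W\setminus C$. The operator $\Pi G\Pi'^{\top}$ multiplies it by a matrix with at most $h/s$ rows and columns. We compute the latter matrix in time $O(h^3)\le O(K)$, and then multiply by Lemma~\ref{lem:long}. The total cost is $O\bigl(\frac N{hK}\cdot K\frac hs\,n^\mu N^\eta\bigr)$, as claimed.
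\end{proof}

Keep $G$ and $D$ as above. Choose sets of bits $U$ and $V$ with
\begin{equation}\label{eq:UV}
(B\cup D)\setminus W\subseteq U\subseteq[L]\setminus W,\qquad V\subseteq W\setminus B,\qquad |U|=|V|=3b,
\end{equation}
and pair the bits of $U$ with those of $V$ arbitrarily. Such sets exist because $|B\cup D|\le3b$ and both $W$ and its complement have at least $5b$ bits.

\begin{lemma}[After a swap]\label{lem:swapped}
Let $M'$ be a chain of constant length with common window $W$. Let $A$ contain all but $d$ of the $3b$ pairs, where $2^d\le s$. For every constant $\eta>0$, the vector $\Pi G\sigma_AM'\Pi'^{\top}z$ can be computed in time $O(2^dN^{1-\delta+\eta}n^\mu)$.
\end{lemma}

\begin{proof}
Put
\[
Q=V\cup\bigl((B\cup B')\cap W\bigr),\qquad C=Q\cup B',\qquad h=2^{|C|},\qquad K=2^{|W\setminus Q|}.
\]
Then $|C|\le7b$ and $W\setminus C=W\setminus Q$. No operator in the product reads or changes a bit of $W\setminus Q$. We treat the $K$ assignments to these bits as \emph{columns}. Thus each row $v[y]$ of a vector is a $2^{|Q|}\times K$ matrix.

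\smallskip\noindent\emph{Step 1: each row reaches few outputs.}
Fix a row $y$ and a column, and let $x$ range over the $2^{|Q|}$ indices with this row and column. Let $x^*$ be $x$ with the pairs in $A$ exchanged. The vector $\Pi G\sigma_Ae_x$ is supported on output coordinates that agree with $x^*$ outside $B\cup D$. For a given $x^*$, there are at most $2^{|B\cup D|}/s$ such coordinates.

As $x$ varies, the only bits of $x^*$ outside $B\cup D$ that can change are:
\begin{itemize}
\item the bits of $U\setminus(B\cup D)$;
\item the $d$ bits of $V$ that were not swapped, since the swapped ones now hold bits of $y$;
\item the bits of $Q\setminus(V\cup B)$.
\end{itemize}
By \eqref{eq:UV},
\[
|B\cup D|+|U\setminus(B\cup D)|=|U|+|B\cap W|,\qquad |Q\setminus(V\cup B)|=|Q|-|V|-|B\cap W|.
\]
As $|U|=|V|$, at most $2^{|Q|+d}/s$ output coordinates are reached in total. Hence there is a matrix $F_y$, of height at most $2^{|Q|+d}/s$ and width $2^{|Q|}$, such that $\Pi G\sigma_Av$ is obtained by adding every product $F_y\,v[y]$ into a known set of output positions.

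\smallskip\noindent\emph{Step 2: each row comes from a small part of $z$.}
Call an assignment to the bits outside $W\cup B'$ a \emph{slab}. There are $N/(hK)$ slabs, each containing $2^{|B'\setminus W|}$ rows. The part of $z$ in slab $r$ is a matrix $Z_r$ of height at most $h/s$ and width $K$. If row $y'$ lies in slab $r$, then
\[
(\Pi'^{\top}z)[y']=R_{y'}Z_r
\]
for a matrix $R_{y'}$ of height $2^{|Q|}$ that can be read off from $\Pi'$.

\smallskip\noindent\emph{Step 3: batching.}
Write $M'$ as in \eqref{eq:span}. By Steps 1 and 2, the required vector is the sum over all rows $e$ of
\[
\bigl(F_{\alpha(e)}R_{\gamma(e)}\bigr)\,Z_{r(e)},
\]
added into the output positions belonging to $\alpha(e)$, where $r(e)$ is the slab of $\gamma(e)$. Group the rows $e$ by $r(e)$, and cut each group into batches of $2^{|B'\setminus W|}$ rows, the last of which may be smaller. There are at most twice as many batches as slabs. For each batch, stack its matrices $F_{\alpha(e)}R_{\gamma(e)}$. Both dimensions of the stack are at most $h'=\lfloor2^dh/s\rfloor\le h$, so Lemma~\ref{lem:long} multiplies it by $Z_r$ in time $O(Kh'n^\mu N^\eta)$.

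\smallskip
It remains to account for building the stacks. A column of $F_y$ is a sum of at most $2^b$ columns of the matrix of $\Pi$, so it takes $\Ot(2^{3b})\le\Ot(2^{|Q|})$ time. A product $F_yR_{y'}$ takes $O(2^{2|Q|}h)$ time. One stack therefore costs $\Ot(h^3)\le\Ot(K)$. Computing $\alpha$ and $\gamma$ and sorting the rows costs $\Ot(N/\sqrt n)$, and $s\le2^{2b}\le\sqrt n$. The multiplications dominate, for a total of $O\bigl(\frac N{hK}\cdot Kh'n^\mu N^\eta\bigr)$.
\end{proof}

\begin{algorithm}[t]
\caption{\textsc{Peel}$(\Pi,M,\Pi',z)$, for an aligned chain $M$ of stages and strength $\delta$}
\label{alg:peel}
\begin{algorithmic}[1]
\State if $M$ has length $1$, \textbf{return} $\Pi M\Pi'^{\top}z$, computed by Lemma~\ref{lem:stage}
\State write $M=GM'$, where $G$ is the first factor, and choose $U,V$ as in \eqref{eq:UV}
\State choose a rational $0<\kappa\le1/2$ with $\Hb(\kappa)+\kappa\le\delta/2$
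\State apply Lemma~\ref{lem:swap} to the $3b$ pairs, with $J=3$
\For{$A\in\cA$}
  \State $u_A\gets\Pi G\sigma_AM'\Pi'^{\top}z$ \Comment{Lemma~\ref{lem:swapped}}
\EndFor
\For{$j=1,2,3$}
  \State $z_j\gets\Lambda_j\cdot{}$\textsc{Peel}$(\Pi_j,M',\Pi',z)$ \Comment{strength $\min(\delta,\delta_\kappa)$}
  \State $w_j\gets\Pi G\Pi_j\tr z_j$ \Comment{Lemma~\ref{lem:stage}}
\EndFor
\State \textbf{return} $\sum_A\lambda_Au_A+\sum_jw_j$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Aligned chains]\label{thm:aligned}
The class of aligned chains of length at most $T$ is cheap.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:routing}, we can replace each gate by a constant number of stages with window $W$. The result is still a chain, since transposed gates turn into products of transposed stages. We run Algorithm~\ref{alg:peel} on it. The algorithm is correct because its last line is $\Pi GM'\Pi'^{\top}z$ with \eqref{eq:swap} inserted between $G$ and $M'$.

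For the running time, we show by induction on $m$ that aligned chains of $m$ stages are cheap. The case $m=1$ is Lemma~\ref{lem:stage} with $\eta=\delta/2$. Let $m>1$. Every $A\in\cA$ omits $d\le\kappa L$ pairs, so $2^d\le N^\kappa\le s$. By Lemma~\ref{lem:swapped} with $\eta=\delta/4$, the first loop takes time
\[
O\bigl(N^{\Hb(\kappa)}\cdot N^{\kappa}\cdot N^{1-\delta+\delta/4}\,n^\mu\bigr)\le O\bigl(N^{1-\delta/4}n^\mu\bigr).
\]
The second loop makes three recursive calls on $m-1$ stages, three applications of an operator $\Lambda_j$, and three uses of Lemma~\ref{lem:stage}. All compressors involved have strength $\min(\delta,\delta_\kappa)$, which is a positive constant. Each of these nine steps therefore takes time $O(N^{1-\eps}n^\mu)$ for some $\eps>0$.
\end{proof}

\section{Evaluating Arbitrary Chains}\label{sec:chains}

We now drop the assumption of a common window, by using Lemma~\ref{lem:swap} to align the gates one after another.

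\begin{theorem}[Arbitrary chains]\label{thm:chains}
The class of chains of length at most $T$ in which every gate is given with a window of at least $\ell$ bits is cheap.
\end{theorem}

\begin{proof}
For $1\le i\le m\le T$, let $\cC(m,i)$ be the class of those chains of length $m$ that also come with a common window of at least $\ell-2(i-1)b$ bits for their first $i$ gates. Every chain of length $m$ in the theorem belongs to $\cC(m,1)$. We prove that $\cC(m,i)$ is cheap by induction on $m$ and, for fixed $m$, by downward induction on $i$.

If $i=m$, the chain is aligned, because $\ell-2Tb\ge\ell/2$, and Theorem~\ref{thm:aligned} applies.

Let $i<m$ and fix a strength $\delta$. Write $M=M_1M_2$, where $M_1$ consists of the first $i$ factors. Let $W$ be a common window of $M_1$ with exactly $\ell-2(i-1)b$ bits, and let $W'$ be the window of the first gate of $M_2$. Since $|W'|\ge|W|$, we can form $Jb$ disjoint pairs, where $J=\lfloor|W\setminus W'|/b\rfloor$, each consisting of a bit of $W\setminus W'$ and a bit of $W'\setminus W$.

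Let $\eps_1\le1/(2k)$ be a saving that the induction hypothesis provides for $\cC(m,i+1)$ at strength $\delta$. Choose a rational $0<\kappa\le\beta$ with $\Hb(\kappa)\le\eps_1/2$. Inserting \eqref{eq:swap} between $M_1$ and $M_2$ gives
\[
\Pi M\Pi'^{\top}z=\sum_{A\in\cA}\lambda_A\,\Pi M_1\sigma_AM_2\Pi'^{\top}z
+\sum_{j=1}^J\bigl(\Pi M_1\Pi_j\tr\bigr)\,\Lambda_j\,\bigl(\Pi_jM_2\Pi'^{\top}\bigr)z.
\]

Consider a term of the first sum. As $\sigma_A^2=I$, we have
\[
\sigma_AM_2\Pi'^{\top}z=(\sigma_AM_2\sigma_A)\,(\sigma_A\Pi'^{\top}z).
\]
Conjugating by $\sigma_A$ only renames bits. So $M_1(\sigma_AM_2\sigma_A)$ is again a chain of length $m$ whose gates have windows of at least $\ell$ bits. Likewise, $\sigma_A\Pi'^{\top}z=\Pi''^{\top}z''$ for a compressor $\Pi''$ of strength $\delta$ and a reordering $z''$ of $z$.

The new window of gate $i+1$ contains $W\cap W'$ and every bit of $W$ whose pair lies in $A$. It misses fewer than $b$ unpaired bits of $W$, and at most $\kappa Jb\le\beta L\le b$ paired ones. The new chain thus belongs to $\cC(m,i+1)$. Including the renaming, the whole first sum costs
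\[
\Ot\bigl(N^{\Hb(\kappa)}\cdot N^{1-\eps_1}n^\mu\bigr)\le\Ot\bigl(N^{1-\eps_1/2}n^\mu\bigr).
\]

The second sum has $J\le1/\beta$ terms. Each requires one application of $\Lambda_j$ and two instances of the sandwich problem. These instances have chains of length less than $m$ and compressors of strength $\min(\delta,\delta_\kappa)$. By the induction hypothesis, they take time $O(N^{1-\eps_2}n^\mu)$ for some $\eps_2>0$. Hence $\cC(m,i)$ is cheap.
\end{proof}

\section{Verifying Identities}\label{sec:verify}

Verification now reduces to three instances of the sandwich problem. In this section, $n=|S|$ need not be a power of $2$.

\begin{definition}[In-place identity]\label{def:inplace}
An \emph{in-place program} on $k\ge3$ registers is a fixed sequence of steps. A step selects at most $k-1$ registers and simultaneously replaces their contents by fixed terms in the contents of those same registers. Terms are built from the given binary operations and constants. The registers initially hold $x_1,\dots,x_k$, and the result is the final content of the first register. An identity $f=g$ is \emph{in-place} if both $f$ and $g$ are results of in-place programs on $k$ registers.
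\end{definition}

\begin{algorithm}[t]
\caption{\textsc{VerifyIdentity}$(f,g)$}
\label{alg:verify}
\begin{algorithmic}[1]
\State tabulate the steps of the programs for $f$ and $g$ as gates
\State compute $\langle v_f,v_f\rangle$, $\langle v_g,v_g\rangle$ and $\langle v_f,v_g\rangle$ by \eqref{eq:inner} and Theorem~\ref{thm:chains}
\State \textbf{accept} if $\langle v_f,v_f\rangle+\langle v_g,v_g\rangle=2\langle v_f,v_g\rangle$; otherwise \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Identity verification]\label{thm:verify}
For every in-place identity $f=g$ in $k\ge3$ variables and every $t\ge1$, there is an $\eps>0$ such that Algorithm~\ref{alg:verify} decides deterministically, in time $O(n^{k-\eps+\mu(t)})$, whether $f=g$ holds on all of $S^k$.
\end{theorem}

\begin{proof}
Since $\mu$ is nonincreasing, we may assume that $t\ge3$ is an integer. We may also assume that both programs have at least one step. Let $T$ be twice the length of the longer one. Bounded $n$ is handled by exhaustive search.

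Identify $S$ with $\{0,\dots,n-1\}$, let $\ell=\lceil\log_2n\rceil$, and view $\{0,1\}^L$ as $k$ registers of $\ell$ bits. Let $\rho:\{0,\dots,2^\ell-1\}\to S$ fix the elements of $S$ and send all other values to $0$. A step becomes the gate that applies $\rho$ to the selected registers and then performs the step. A register that is not selected is a window of $\ell$ bits, and the gate can be tabulated in time $O(n^{k-1})$.

Let $\varphi_1,\dots,\varphi_i$ be the gates for $f$ and $\psi_1,\dots,\psi_j$ those for $g$, in order of execution. Put $u(x)=\rho(x_1)$, regarded as an integer, and define
\[
v_f=P_{\varphi_1}\cdots P_{\varphi_i}u,\qquad v_g=P_{\psi_1}\cdots P_{\psi_j}u.
\]
Then $v_f(x)=f(\rho(x_1),\dots,\rho(x_k))$, and similarly for $v_g$. As $\rho$ is onto, the identity holds if and only if $\|v_f-v_g\|^2=0$. This is the condition that the algorithm tests.

The vector $u$ does not depend on the second register. Hence $u=\Pi\tr z$, where $\Pi$ sums over $b$ bits of that register and $z$ is an explicit vector of length $N/2^b$. This $\Pi$ is a compressor of strength $\beta$, and
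\begin{equation}\label{eq:inner}
\langle v_f,v_g\rangle=z\tr\,\Pi\,\bigl(P_{\varphi_i}\tr\cdots P_{\varphi_1}\tr\,P_{\psi_1}\cdots P_{\psi_j}\bigr)\,\Pi\tr z.
\end{equation}
The product in parentheses is a chain of length at most $T$. The other two inner products have the same form. Theorem~\ref{thm:chains} and $N=O(n^k)$ now give the running time.
\end{proof}

Theorem~\ref{thm:intro-general} is the case $\mu(t)=0$. To obtain Theorem~\ref{thm:intro-main} and Corollary~\ref{cor:barrier}, it remains to list the programs. The registers are named $a,b,c$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Term & Program\\\hline
$(ab)c$ & $a\gets ab$;\quad $a\gets ac$\\
$a(bc)$ & $b\gets bc$;\quad $a\gets ab$\\
$a(b+c)$ & $b\gets b+c$;\quad $a\gets ab$\\
$ab+ac$ & $b\gets ab$;\quad $a\gets ac$;\quad $a\gets b+a$\\
$((a\odot b)\oplus(a\odot c))\oplus b$ & $c\gets a\odot c$;\quad $a\gets a\odot b$;\quad $a\gets a\oplus c$;\quad $a\gets a\oplus b$\\
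$0$ & $a\gets 0$\\
$f_1\bigl(f_2(f_3(a,b),c),\,f_4(a,b)\bigr)$ & $(a,b)\gets(f_3(a,b),f_4(a,b))$;\quad $a\gets f_2(a,c)$;\quad $a\gets f_1(a,b)$
\end{tabular}
\end{center}
In the last line, $f_1,\dots,f_4$ are arbitrary terms in two variables. Up to renaming variables, both sides of every identity in the first two regimes of~\cite{DFG26} have this form. A renaming affects only which register holds the result, and one more step copies it into the first register.

\end{document}
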